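\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.5cm,top=3.5cm,right=3.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{itheorem}{Theorem}
\newtheorem{iproblem}[itheorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lto}{\longrightarrow}

\begin{document}
\title[Minkowski sums and generic existential closedness]{MINKOWSKI SUMS OF ENTIRE CURVES AND GENERIC EXISTENTIAL CLOSEDNESS FOR MEROMORPHIC FUNCTIONS}
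\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Minkowski sum of an irreducible algebraic subvariety of $\C^N$ and finitely many entire or meromorphic curves either has measure zero or contains a dense open set. A dimension count decides between the two cases, and no growth condition is imposed on the curves. This solves the existential closedness problem for generic translates of arbitrary meromorphic functions. Any system of algebraic equations in such functions that has no overdetermined subsystem becomes solvable after an arbitrarily small translation of their graphs. We also obtain a connectedness theorem, and show that superpositions of entire functions of one variable with generic additive constants are never Fatou--Bieberbach maps.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f_1,\dots,f_n$ be meromorphic functions on $\C$, none of them affine, and let $\cG\subseteq(\C^2)^n$ be the product of their graphs. After auxiliary variables are introduced, a system of equations built from polynomials and the $f_j$, nested in any way, asks for a point of
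$$
V\cap\cG,
$$
where $V\subseteq(\C^2)^n$ is an algebraic variety. For $S\subseteq\{1,\dots,n\}$, let $V_S$ be the Zariski closure of the projection of $V$ to the factors indexed by $S$. An irreducible $V$ is called \emph{broad} if
$$
\operatorname{codim}V_S\leq|S|\quad\text{for every }S,
$$
that is, if no subsystem has more equations than unknowns. The \emph{existential closedness problem} asks to what extent such dimension conditions force solutions to exist.
\vskip 2mm
The problem goes back to Zilber \cite{Zilber}. He conjectured that the graph of the exponential meets every variety that is free and rotund, where rotundity is a strengthening of broadness. Brownawell and Masser \cite{BM} proved this when the projection of $V$ to the space of arguments is dominant; see also \cite{DFT,AKM}. Mantova and Masser \cite{MM} treated the case where this projection is a curve, and Gallinaro \cite{Gallinaro} treated products of a linear space with a subvariety of the torus. Eterovi\'c and Padgett \cite{EP} proved the dominant case for the gamma function. These proofs restrict the shape of $V$ and use the behaviour of the particular function at infinity. General entire functions are much less rigid. Dembner \cite{Dembner} recently constructed one that violates quasiminimality, by controlling which translates of an entire curve in a fixed direction meet a second curve.
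\vskip 2mm
If the graph is allowed to move, a local argument shows that a broad variety meets $\cG+b$ for all $b$ in \emph{some} non-empty open set. Arguments of this kind underlie Kirby's work on blurred exponentiation \cite{Kirby}. They do not say where that open set lies, and in particular whether it comes close to $b=0$. This leaves the \emph{generic existential closedness problem}:

\begin{iproblem}\label{prob}
Let $V$ be a broad variety. Does $V$ meet $\cG+b$ for a dense set of translations $b\in\C^{2n}$?
\end{iproblem}

We answer this question affirmatively for all meromorphic functions and all broad varieties.

\begin{itheorem}[See Theorem \ref{thm:EC}]\label{ithm:EC}
An irreducible variety $V\subseteq(\C^2)^n$ is broad if and only if it meets $\cG+b$ for every $b$ in a dense open subset of $\C^{2n}$.
\end{itheorem}

Theorem \ref{thm:EC} also allows derivatives of the $f_j$ in the equations. Some translations must be excluded, since $e^z=0$ has no solution. Our theorem does not decide whether $b=0$ is among them, so it does not prove Zilber's conjecture. It does show that every rotund variety meets arbitrarily small additive translates of the graph of the exponential.
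\vskip 2mm
The translations in Problem \ref{prob} form the set $V-\cG$, the sum of an algebraic variety and $n$ transcendental curves. What is needed is therefore a Casorati--Weierstrass theorem in several variables. No such theorem holds for general holomorphic maps, because a Fatou--Bieberbach map $\C^2\lto\C^2$ can be injective and omit an open set; see \cite{RR}. The classical criteria of Chern \cite{Chern} and Wu \cite{Wu} assume that the top characteristic function dominates the preceding one. We show that sums of curves need no assumption on growth. We call a non-constant holomorphic map from a parabolic Riemann surface to $\C^N$ a \emph{parabolic curve}. Entire and meromorphic curves are examples.

\begin{itheorem}[See Theorem \ref{thm:sum}]\label{ithm:sum}
Let $V\subseteq\C^N$ be an irreducible algebraic variety, and let $\gamma_j:R_j\lto\C^N$, $j=1,\dots,n$, be parabolic curves. Then
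$$
V+\gamma_1(R_1)+\dots+\gamma_n(R_n)
$$
either has Lebesgue measure zero or contains a dense open subset of $\C^N$. Which case occurs depends only on $V$ and the affine spans of the curves.
\end{itheorem}

The statement fails if $V$ is only a closed analytic submanifold, if the curves are not parabolic, or if entire curves are replaced by entire surfaces; see Remark \ref{rem:sharp}. Both theorems follow from an intersection theorem for thickened curves. Its second part is an analogue of the connectedness theorem of Fulton and Hansen \cite{FH}.

\begin{itheorem}[See Theorem \ref{thm:main}]\label{ithm:main}
Let $\gamma_j:R_j\lto\C^{m_j}$ be parabolic curves, none contained in an affine hyperplane, and let $V\subseteq\prod_j\C^{m_j}$ be a smooth irreducible variety. Suppose that $\operatorname{codim}V_S\leq|S|$ for all non-empty $S$. Then for every $r>0$ the set
$$
\Big\{(\zeta,t)\in V\times\prod_jR_j:\ |\zeta_j-\gamma_j(t_j)|<r\text{ for all }j\Big\}
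$$
is non-empty. If all the inequalities $\operatorname{codim}V_S\leq|S|$ are strict, it is also connected.
\end{itheorem}

The proof combines the Morse theory of Andreotti--Frankel \cite{AF} and Andreotti--Narasimhan \cite{AN} with a Mayer--Vietoris argument of the kind used for topological versions of Hall's theorem \cite{AH,Meshulam}. The difficulty is that solutions may escape to infinity along the curves, about which we know nothing. A parabolic surface has an exhaustion that prevents this escape, but its Laplacian has the wrong sign on a compact set. We let the exhaustion depend on the direction of the error vector $\zeta_j-\gamma_j(t_j)$. This lets us arrange that the wrong sign never occurs at a critical point.
\vskip 2mm
Finally, Theorem \ref{ithm:sum} applies to maps built from functions of one variable.

\begin{itheorem}[See Theorem \ref{thm:superposition}]
Let $G:\C^p\lto\C^q$ be a map of generic rank $q$, given by a formula in polynomials and entire functions of one variable. Replace each occurrence $f_j(\,\cdot\,)$ of an entire function by $f_j(\,\cdot+a_j)+b_j$. For a residual set of constants $(a,b)$, the resulting map has dense image.
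\end{itheorem}

\section{Tools from Potential Theory and Morse Theory}

Throughout, subvarieties are locally closed in the Zariski topology, Riemann surfaces are connected, and homology has integer coefficients. An \emph{exhaustion} is a continuous real function with compact sublevel sets. We write $\cL u(\xi)$ for the Levi form of a function $u$ evaluated at a tangent vector $\xi$. Each Riemann surface carries a fixed Hermitian metric, and we normalise its Laplacian by $\cL u(\xi)=\Delta u\,|\xi|^2$.

\subsection{Parabolic curves}

\begin{definition}
A non-compact Riemann surface $R$ is \emph{parabolic} if every subharmonic function on $R$ that is bounded above is constant. A \emph{parabolic curve} is a non-constant holomorphic map $\gamma:R\lto\C^m$ with $R$ parabolic. It is \emph{non-degenerate} if its image lies in no affine hyperplane.
\end{definition}

The complement of a closed discrete subset of $\C$ is parabolic, because subharmonic functions that are bounded above extend across isolated points. Thus a non-constant tuple of meromorphic functions on $\C$ defines a parabolic curve.

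\begin{theorem}[Evans--Selberg potential, \cite{Nakai}]\label{thm:ES}
Let $R$ be parabolic and $o\in R$. There is a harmonic function $p$ on $R\setminus\{o\}$ that tends to $-\infty$ at $o$, with a logarithmic pole, and tends to $+\infty$ at infinity in $R$.
\end{theorem}

\begin{lemma}\label{lem:h}
A parabolic surface has a smooth exhaustion $h\geq0$ such that $\Delta h<0$ outside a compact set.
\end{lemma}

\begin{proof}
Take a smooth positive function that equals $\sqrt p$ on $\{p\geq1\}$. Its Laplacian is negative on $\{p>1\}$, except at the critical points of $p$, where it vanishes. Choose a locally finite family of disjoint coordinate discs in $\{p>1\}$ centred at these points. On each disc, add a small positive multiple of a compactly supported function that equals $-|t|^2$ near the centre. If the multiples are small enough, the result has the required properties.
\end{proof}

\subsection{Homology near compact sets}

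The next lemma is the index computation of \cite{AF}. Note that its hypothesis concerns only the critical points.

\begin{lemma}\label{lem:morse}
Let $u$ be a smooth exhaustion of a complex manifold of dimension $D$. Suppose that at each critical point, $\cL u$ is positive definite on a complex subspace of dimension $q$. If $a<b$ are regular values of $u$, then
$$
H_p(\{u\leq b\},\{u\leq a\})=0\quad\text{for }p>2D-q.
$$
\end{lemma}

\begin{proof}
Let $E$ be such a subspace, and let $Q$ be the real Hessian of $u$ at the critical point. The sum $Q(\xi)+Q(i\xi)$ is a positive multiple of $\cL u(\xi)$. If $Q\leq0$ on a real subspace $E'\subseteq E$, then $E'\cap iE'=0$, so $\dim_\R E'\leq q$. Hence $Q$ has at least $q$ positive eigenvalues.

Make a $C^2$-small perturbation of $u$, compactly supported in $\{a<u<b\}$, that is a Morse function there. By compactness, its critical points are close to those of $u$ and have index at most $2D-q$. Thus $\{u\leq b\}$ is obtained from $\{u\leq a\}$, up to homotopy, by attaching cells of dimension at most $2D-q$.
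\end{proof}

\begin{definition}
An open subset $U$ of a manifold $M$ is \emph{$p$-negligible} if for every compact set $T\subseteq M$ there is a compact set $T'\subseteq M$ containing $T$ such that the natural map
$$
H_p(U,U\setminus T')\lto H_p(U,U\setminus T)
$$
is zero.
\end{definition}

\begin{lemma}\label{lem:MV}
Let $U_1,\dots,U_n\subseteq M$ be open, and put $U_S=\bigcap_{j\in S}U_j$. If $U_S$ is $(p-|S|+1)$-negligible for every non-empty $S$, then $U_1\cup\dots\cup U_n$ is $p$-negligible.
\end{lemma}

\begin{proof}
Write $H_p(U|T)=H_p(U,U\setminus T)$. For $n=2$, we use the Mayer--Vietoris sequence
$$
H_p(U_1|T)\oplus H_p(U_2|T)\lto H_p(U_1\cup U_2|T)\lto H_{p-1}(U_1\cap U_2|T),
$$
which is natural in $T$. Given $T$, choose $T'$ that works for both $U_1$ and $U_2$. Given $T'$, choose $T''$ that works for $U_1\cap U_2$. The image in $H_p(U_1\cup U_2|T')$ of a class in $H_p(U_1\cup U_2|T'')$ has zero boundary. It therefore comes from the left-hand term, and so maps to zero in $H_p(U_1\cup U_2|T)$.

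For $n>2$, apply this case to $U_1\cup\dots\cup U_{n-1}$ and $U_n$. By induction, the first set is $p$-negligible, and the intersection $\bigcup_{j<n}(U_j\cap U_n)$ is $(p-1)$-negligible.
\end{proof}

\begin{lemma}\label{lem:complement}
Let $M$ be a connected complex manifold of dimension $D\geq1$, and let $U\subseteq M$ be open.
\begin{itemize}
\item[(a)] If $U$ is $2D$-negligible, then $M\setminus U\neq\varnothing$.
\item[(b)] If $U$ is also $(2D-1)$-negligible, then $M\setminus U$ is connected.
\end{itemize}
\end{lemma}

\begin{proof}
The orientation of $M$ gives compatible classes in the groups $H_{2D}(M,M\setminus T)$, and these are non-zero when $T$ is a point. So $M$ is not $2D$-negligible, which proves (a).

For (b), suppose that $M\setminus U$ is the disjoint union of non-empty closed sets $Z_0$ and $Z_1$. Take a smooth function equal to $0$ on $Z_0$ and to $1$ on $Z_1$, and let $\Sigma$ be its level set at a regular value in $(0,1)$. Then $\Sigma$ is an oriented real hypersurface, closed in $M$ and contained in $U$. Let $T$ be a smooth arc from $Z_0$ to $Z_1$. Its endpoints lie outside $U$, so intersection with $T$ defines a homomorphism $H_{2D-1}(U,U\setminus T)\lto\Z$. For every compact $T'\supseteq T$, the hypersurface $\Sigma$ defines a class in $H_{2D-1}(U,U\setminus T')$ whose image has intersection number $\pm1$ with $T$. This contradicts the hypothesis.
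\end{proof}

\section{Weights Outside a Thickened Curve}\label{sec:weights}

In this section we fix a non-degenerate parabolic curve $\gamma:R\lto\C^m$. For $v\in\C^m\setminus\{0\}$, the holomorphic $1$-form $\langle d\gamma,v\rangle=\sum_i\bar v_i\,d\gamma_i$ is not identically zero. We set
$$
A([v],t):=\frac{|\langle d\gamma(t),v\rangle|}{|v|}.
$$
This is a continuous function on $\PP^{m-1}\times R$, and for fixed $[v]$ its zeros are isolated.

\begin{lemma}\label{lem:k}
There are a smooth exhaustion $k\geq0$ of $\PP^{m-1}\times R$, a compact set $L\subseteq R$, and a constant $\alpha>0$ such that
$$
\Delta_tk([v],t)<0\quad\text{whenever}\quad t\notin L\ \text{ or }\ A([v],t)<\alpha.
$$
Here $\Delta_t$ is the Laplacian in $t$ with $[v]$ fixed.
\end{lemma}

\begin{proof}
Let $h$ be given by Lemma \ref{lem:h}, with $\Delta h<0$ outside a compact set $L_0$. Let $L$ be a compact neighbourhood of $L_0$.

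Fix $[v_0]$. The function $A([v_0],\cdot)$ has finitely many zeros in $L_0$. Surround them by small disjoint discs in $L$ that contain no other zeros. Choose a smooth function $b$, compactly supported in these discs, with $\Delta(h+b)<0$ at their centres. Then $\Delta(h+b)<0$ at every zero of $A([v_0],\cdot)$ in $R$. In other words, $A([v_0],\cdot)$ does not vanish on the compact set $\{\Delta(h+b)\geq0\}\subseteq L$. By continuity, the same holds for $A([v],\cdot)$ when $[v]$ is in a neighbourhood of $[v_0]$.

Cover $\PP^{m-1}$ by finitely many such neighbourhoods, with corresponding functions $b_i$, and let $(\chi_i)$ be a subordinate partition of unity. Put
$$
k([v],t):=C+\sum_i\chi_i([v])\,\big(h(t)+b_i(t)\big),
$$
with $C$ large enough that $k\geq0$. Then $\Delta_tk<0$ if $t\notin L$ or $A=0$. The set $\{\Delta_tk\geq0\}$ is therefore compact, and $A$ has a positive lower bound $\alpha$ on it.
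\end{proof}

\begin{lemma}\label{lem:Phi}
For every $\delta>0$ there is a smooth convex function $\Phi(s,\kappa)$ on $\R^2$ with the following properties on the quadrant $s,\kappa\geq0$:
\begin{itemize}
\item[(a)] $\Phi\leq0$, and $\Phi\to-\infty$ as $s+\kappa\to\infty$;
\item[(b)] $\Phi_s<0$, $\Phi_\kappa<0$, and $|\Phi_\kappa|\leq\delta e^{-s}|\Phi_s|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth convex function on $\R$ with $\chi=0$ on $[1,\infty)$ and $\chi'<0$ on $(-\infty,1)$. Put $\delta_l=\delta\exp(-2^l)$ and
$$
\Phi(s,\kappa):=\sum_{l\geq1}\Big(\chi\big(2^{-l}(s+\delta_l\kappa)\big)-\chi(0)\Big).
$$
The series converges locally uniformly with all its derivatives. On the quadrant, each term is non-positive and equals $-\chi(0)<0$ once $s+\kappa$ is large enough. This gives (a).

The $l$-th term has non-zero gradient exactly when $s+\delta_l\kappa<2^l$, which at a given point holds for all large $l$. In that case both its partial derivatives are negative, and their ratio is $\delta_l\leq\delta e^{-s}$. This gives (b).
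\end{proof}

Now fix $r>0$. For $(\zeta,t)\in\C^m\times R$ with $\zeta\neq\gamma(t)$, define
\begin{equation}\label{eq:coordinates}
v:=\zeta-\gamma(t),\qquad s:=\log(|v|/r),\qquad\kappa:=k([v],t).
\end{equation}

\begin{proposition}\label{prop:weight}
There is a function $\varphi\leq0$, smooth on the closed set $\{s\geq0\}\subseteq\C^m\times R$, with the following properties.
\begin{itemize}
\item[(a)] The sets $\{\varphi\geq-C\}$ are compact.
\item[(b)] Let $\beta$ be a smooth, convex, non-increasing function on $(0,\infty)$, and put $w=\varphi+\beta(s)$. Consider a point with $s>0$ at which either $t\notin L$, or the derivative of $w$ in $t$ with $\zeta$ fixed vanishes. Then every tangent vector $\xi$ at this point with $d[v](\xi)=0$ satisfies
$$
\cL w(\xi)\geq0,\quad\text{with strict inequality if }dt(\xi)\neq0.
$$
\end{itemize}
\end{proposition}

\begin{proof}
Let $\partial_t$ denote the $(1,0)$-derivative in $t$ with $\zeta$ fixed. Since $L$ and $\PP^{m-1}$ are compact, there is a constant $C_1$ such that $|\partial_t\kappa|\leq C_1$ whenever $t\in L$ and $|v|\geq r$. Choose $\delta>0$ with $2C_1r\delta<\alpha$, take $\Phi$ from Lemma \ref{lem:Phi}, and set
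$$
\varphi:=\Phi(s,\kappa).
$$
A lower bound for $\varphi$ bounds $s$ and $\kappa$. It therefore confines $t$, and then $\zeta$, to compact sets. This proves (a).

For (b), we first show that $\Delta_tk([v],t)<0$ at the given point. If $t\notin L$, this is part of Lemma \ref{lem:k}. If $t\in L$, the hypothesis reads
$$
(\Phi_s+\beta')\,\partial_ts+\Phi_\kappa\,\partial_t\kappa=0.
$$
We have $|\partial_ts|=A/(2|v|)$, and $|\Phi_s+\beta'|\geq|\Phi_s|$ because neither term is positive. Hence
$$
\frac{A}{2|v|}\leq C_1\frac{|\Phi_\kappa|}{|\Phi_s|}\leq C_1\delta e^{-s}=\frac{C_1r\delta}{|v|}.
$$
So $A<\alpha$, and Lemma \ref{lem:k} applies again.

The maps $v$ and $([v],t)$ are holomorphic, and the Levi form of $\log|v|$ is pulled back from $\PP^{m-1}$. For $d[v](\xi)=0$, it follows that
$$
\cL s(\xi)=0\quad\text{and}\quad\cL\kappa(\xi)=\Delta_tk\,|dt(\xi)|^2.
$$
As $\Phi(s,\kappa)+\beta(s)$ is a convex function of $(s,\kappa)$, we obtain
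$$
\cL w(\xi)\geq(\Phi_s+\beta')\,\cL s(\xi)+\Phi_\kappa\,\cL\kappa(\xi)=\Phi_\kappa\,\Delta_tk\,|dt(\xi)|^2.
$$
Both $\Phi_\kappa$ and $\Delta_tk$ are negative, which proves (b).
\end{proof}

\section{Intersecting Thickened Curves}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth irreducible complex algebraic variety. For $j=1,\dots,n$, let $\pi_j:X\lto\C^{m_j}$ be a regular map and $\gamma_j:R_j\lto\C^{m_j}$ a non-degenerate parabolic curve. Write $\pi_S=(\pi_j)_{j\in S}$, and assume that
\begin{equation}\label{eq:hall}
\dim\pi_S(X)\geq\sum_{j\in S}(m_j-1)\quad\text{for every non-empty }S\subseteq\{1,\dots,n\}.
\end{equation}
For $r>0$, let
$$
\Omega_r:=\Big\{(x,t)\in X\times\prod_jR_j:\ |\pi_j(x)-\gamma_j(t_j)|<r\text{ for all }j\Big\}.
$$
\begin{itemize}
\item[(a)] The set $\Omega_r$ is non-empty for every $r>0$.
\item[(b)] If all the inequalities \eqref{eq:hall} are strict, then $\Omega_r$ is connected for every $r>0$.
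\end{itemize}
\end{theorem}

We may replace $X$ by a non-empty Zariski open subset. This preserves \eqref{eq:hall} and replaces $\Omega_r$ by a dense subset of it. Put $d=\dim X$ and $e_S=d-\dim\pi_S(X)$. After shrinking $X$, we may assume that it is affine and that for each $S$ there is a regular map $y_S:X\lto\C^{e_S}$ such that $(\pi_S,y_S)$ has finite fibres.

\subsection{A weight on the algebraic variety}

The following lemma is where we use that $X$ is algebraic.

\begin{lemma}\label{lem:psi}
For each $S$ there is a smooth function $\psi$ on $X$ such that:
\begin{itemize}
\item[(a)] $\cL\psi\geq0$ on $\ker dy_S$;
\item[(b)] for every $C$, the set $\{|\pi_S|\leq C,\ \psi\geq-C\}$ is compact. In particular, $\psi$ is bounded above on $\{|\pi_S|\leq C\}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Zariski's main theorem, $X$ is an open subset of an affine variety $\overline X$ on which $(\pi_S,y_S)$ extends to a finite map. Let $g=(g_1,\dots,g_l)$ be regular functions on $\overline X$ whose common zero set is $\overline X\setminus X$. They are integral over the polynomials in $(\pi_S,y_S)$, so
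$$
|g|\leq C_0(1+|\pi_S|+|y_S|)^\nu
$$
for some constants $C_0,\nu>0$. Set
$$
\psi:=\log|g|^2-(\nu+1)\log(1+|y_S|^2).
$$
The first term is plurisubharmonic and the second depends only on $y_S$, which gives (a). On $\{|\pi_S|\leq C\}$ we have $\psi\leq C'-\log(1+|y_S|^2)$. There, the condition $\psi\geq-C$ bounds $|y_S|$ above and keeps $|g|$ away from zero. Finite maps are proper, so (b) follows.
\end{proof}

\subsection{The vanishing theorem}

Let
$$
M:=X\times R_1\times\dots\times R_n,\qquad D:=\dim M=d+n,
$$
and fix $r>0$. For each $j$, apply Section \ref{sec:weights} to $\gamma_j$, and pull the resulting functions back to $M$ by $(x,t)\mapsto(\pi_j(x),t_j)$. This gives $v_j$, $s_j$ and $\varphi_j$, as well as compact sets $L_j\subseteq R_j$. Put
$$
U_j:=\{|v_j|>r\},\qquad U_S:=\bigcap_{j\in S}U_j,\qquad K_S:=\bigcap_{j\in S}\{|v_j|\geq r\}.
$$

\begin{proposition}\label{prop:vanishing}
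For non-empty $S$, let
$$
q_S:=|S|+\dim\pi_S(X)-\sum_{j\in S}(m_j-1).
$$
Then $U_S$ is $p$-negligible in $M$ for every $p>2D-q_S$.
\end{proposition}

\begin{proof}
The manifolds $X,R_1,\dots,R_n$ are Stein. Choose smooth, non-negative, strictly plurisubharmonic exhaustions $\rho_0,\rho_1,\dots,\rho_n$ of them, and view these as functions on $M$. With $\psi$ as in Lemma \ref{lem:psi} and $\epsilon>0$, define on the closed set $K_S$
$$
f_0:=\sum_{j\in S}\varphi_j-\sum_{j\notin S}\rho_j,\qquad f:=f_0+\epsilon\psi.
$$

\medskip\noindent
{\bf Claim.} For all $\epsilon>0$, $c\in\R$ and $p>2D-q_S$, we have
$$
H_p(U_S,U_S\cap\{f<c\})=0.
$$

\begin{proof}[Proof of the Claim]
Let $\sigma$ be a relative $p$-cycle, so that $f<c$ on the compact support of $\partial\sigma$. Choose $a_0$ larger than the values of all the $\rho_i$ on the support of $\sigma$, and larger than $\max_{L_j}\rho_j$ for every $j\in S$. The sets $K_S\cap\{\max_i\rho_i\leq a\}$ are compact, so $f$ is bounded on each of them. Hence there is a smooth, convex, non-decreasing function $\lambda$, vanishing on $(-\infty,a_0]$, such that
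$$
f+\lambda(\max_i\rho_i)\geq\max_i\rho_i\quad\text{on }K_S\cap\{\max_i\rho_i\geq a_0+1\}.
$$
For $\eta>0$, define on $U_S$
$$
u:=f+\sum_{i=0}^n\lambda(\rho_i)+\eta\rho_0+\eta\sum_{j\in S}\frac1{s_j}.
$$
This is a smooth exhaustion of $U_S$ with $u\geq f$. We take $\eta$ small enough that $u<c$ on the support of $\partial\sigma$.

At a critical point of $u$, let $E$ be the complex subspace of the tangent space defined by
$$
dy_S=0,\qquad dt_j=0\ \ (j\notin S),\qquad d[v_j]=0\ \ (j\in S).
$$
Counting equations gives
$$
\dim E\geq D-e_S-(n-|S|)-\sum_{j\in S}(m_j-1)=q_S.
$$
We check that $\cL u$ is positive definite on $E$. Let $j\in S$. The only terms of $u$ that depend on $t_j$ are
$$
w_j:=\varphi_j+\eta/s_j\qquad\text{and}\qquad\lambda(\rho_j),
$$
and the second vanishes near $L_j$. So either $t_j\notin L_j$, or the derivative of $w_j$ in $t_j$ vanishes. By Proposition \ref{prop:weight}(b) with $\beta(s)=\eta/s$, the form $\cL w_j$ is non-negative on $E$, and positive on vectors of $E$ with $dt_j\neq0$.

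Of the remaining terms, those depending only on a $t_j$ with $j\notin S$ have zero Levi form on $E$. The functions $\lambda(\rho_i)$ are plurisubharmonic, and $\cL\psi\geq0$ on $E$ by Lemma \ref{lem:psi}(a). Finally, $\cL\rho_0$ is non-negative, and positive on vectors with a non-zero $X$-component. A non-zero vector of $E$ has either a non-zero $X$-component or $dt_j\neq0$ for some $j\in S$. Thus $\cL u$ is positive definite on $E$.

Choose regular values $a<c<b$ of $u$ such that $\partial\sigma$ lies in $\{u\leq a\}$ and $\sigma$ lies in $\{u\leq b\}$. By Lemma \ref{lem:morse}, $\sigma$ is zero in $H_p(\{u\leq b\},\{u\leq a\})$. Since $\{u\leq a\}\subseteq\{f<c\}$, the Claim follows.
\end{proof}

Now let $T\subseteq M$ be compact, and choose $c$ such that $f_0>c+1$ on $T\cap K_S$. All the terms of $f_0$ are non-positive. By Proposition \ref{prop:weight}(a), on $\{f_0\geq c-2\}$ every $t_j$ stays in a compact set and $\pi_S$ is bounded. By Lemma \ref{lem:psi}(b), we can therefore choose $\epsilon>0$ with
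$$
\epsilon|\psi|<1\ \text{ on }T,\qquad\epsilon\psi<1\ \text{ on }\{f_0\geq c-2\}.
$$
Put
$$
B:=K_S\cap\{f\geq c\}\cap\{f_0\geq c-1\},\qquad T':=T\cup B.
$$
On $B$ we have $\psi\geq c/\epsilon$, so $B$ is compact by Lemma \ref{lem:psi}(b). Also $T\cap K_S\subseteq B$, so that $T'\cap U_S=B\cap U_S$.

At a point where $f\geq c$, our choice of $\epsilon$ forces $f_0>c-1$ or $f_0<c-2$. Hence $B\cap U_S$ is both open and closed in $U_S\cap\{f\geq c\}$. By excision, $H_p(U_S,U_S\setminus T')$ is a direct summand of $H_p(U_S,U_S\cap\{f<c\})$. By the Claim, it vanishes for $p>2D-q_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U=U_1\cup\dots\cup U_n$, and put
$$
Z_r:=M\setminus U=\{|v_j|\leq r\text{ for all }j\}.
$$
Condition \eqref{eq:hall} says that $q_S\geq|S|$. By Proposition \ref{prop:vanishing}, each $U_S$ is then $(2D-|S|+1)$-negligible. Lemma \ref{lem:MV} shows that $U$ is $2D$-negligible, so $Z_r\neq\varnothing$ by Lemma \ref{lem:complement}(a).

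If the inequalities are strict, then $q_S\geq|S|+1$, and each $U_S$ is also $(2D-|S|)$-negligible. In that case $U$ is $(2D-1)$-negligible, and $Z_r$ is connected by Lemma \ref{lem:complement}(b).

Both assertions now follow, because $\Omega_r$ is the increasing union of the sets $Z_{r'}$ with $0<r'<r$.
\end{proof}

\section{Minkowski Sums and Existential Closedness}

\subsection{A Casorati--Weierstrass theorem for sums}

We use Rado's theorem on independent transversals in the following form.

\begin{theorem}[\cite{Rado,Perfect}]\label{thm:rado}
Let $E_1,\dots,E_n$ be subspaces of a finite-dimensional vector space $E$. There are vectors $\xi_j\in E_j$ that span $E$ if and only if
$$
\dim\sum_{j\notin S}E_j+|S|\geq\dim E\quad\text{for every }S\subseteq\{1,\dots,n\}.
$$
\end{theorem}

\begin{theorem}\label{thm:sum}
Let $V\subseteq\C^N$ be an irreducible subvariety, and let $\gamma_j:R_j\lto\C^N$, $j=1,\dots,n$, be parabolic curves. Let $H_j$ be the linear subspace parallel to the affine span of $\gamma_j(R_j)$, and put
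$$
\Sigma:=V+\gamma_1(R_1)+\dots+\gamma_n(R_n).
$$
The following are equivalent:
\begin{itemize}
\item[(a)] $\dim\big(V+\sum_{j\notin S}H_j\big)+|S|\geq N$ for every $S\subseteq\{1,\dots,n\}$, including $S=\varnothing$;
\item[(b)] $\Sigma$ has positive Lebesgue measure;
\item[(c)] $\Sigma$ contains a dense open subset of $\C^N$.
\end{itemize}
\end{theorem}

\begin{proof}
After translating the curves, we may assume that $\gamma_j$ is a non-degenerate curve in $H_j$. Write $m_j=\dim H_j$.

Clearly (c) implies (b). Suppose that (a) fails for some $S$. The constructible set $V+\sum_{j\notin S}H_j$ is a finite union of complex manifolds of dimension less than $N-|S|$. Hence $\Sigma$ lies in finitely many holomorphic images of manifolds of dimension less than $N$, and has measure zero. So (b) implies (a).
\vskip 2mm
Now assume (a). Shrinking $V$ does not change the dimensions in (a). By generic smoothness, we may therefore assume that $V$ is smooth and that
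\begin{equation}\label{eq:tangent}
\dim\Big(T_xV+\sum_{j\notin S}H_j\Big)+|S|\geq N\quad\text{for all }x\in V\text{ and all }S.
\end{equation}
We first prove that $\Sigma$ is dense. Consider the regular map
$$
\sigma:V\times\prod_jH_j\lto\C^N,\qquad(x,\zeta)\longmapsto x+\sum_j\zeta_j,
$$
and let $\pi_j$ be the projection to $H_j$. By \eqref{eq:tangent} with $S=\varnothing$, the map $\sigma$ is a submersion, so its image is a dense Zariski open set. Take $y$ in this image, and let $X$ be a connected component of the smooth variety $\sigma^{-1}(y)$. At a point of $X$,
\begin{align*}
\operatorname{rank}\big(d\pi_S|_{\ker d\sigma}\big)&=\operatorname{rank}d(\sigma,\pi_S)-N\\
&=\sum_{j\in S}m_j+\dim\Big(T_xV+\sum_{j\notin S}H_j\Big)-N\ \geq\ \sum_{j\in S}(m_j-1).
\end{align*}
Thus $X$ satisfies \eqref{eq:hall}. For every $r>0$, Theorem \ref{thm:main} gives $(x,\zeta)\in X$ and $t_j\in R_j$ with $|\zeta_j-\gamma_j(t_j)|<r$ for all $j$. The point $x+\sum_j\gamma_j(t_j)\in\Sigma$ is then within $nr$ of $y$. Hence $\Sigma$ is dense.
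\vskip 2mm
It remains to find an open subset. The set $\Sigma$ is the image of
$$
F:V\times\prod_jR_j\lto\C^N,\qquad(x,t)\longmapsto x+\sum_j\gamma_j(t_j).
$$
Fix $x\in V$. By \eqref{eq:tangent} and Theorem \ref{thm:rado}, there are vectors $\xi_j\in H_j$ whose images span $\C^N/T_xV$. The tangent vectors of $\gamma_j$ span $H_j$. By multilinearity of a non-zero maximal minor, each $\xi_j$ can therefore be taken to be a tangent vector of $\gamma_j$. So $F$ is a submersion at some point. Its domain is connected, so it is a submersion on a dense open set. The image of this set is open and is dense in $\Sigma$, hence in $\C^N$.
\end{proof}

\begin{corollary}
Let $\gamma:R\lto\C^N$ be a non-degenerate parabolic curve. The sums of $N$ points of $\gamma(R)$ contain a dense open subset of $\C^N$, and every point of $\C^N$ is a sum of $2N$ points of $\gamma(R)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:sum} with $V=\{0\}$ and $N$ copies of $\gamma$. For the second statement, note that a dense open set $O$ meets $y-O$ for every $y\in\C^N$.
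\end{proof}

\begin{remark}\label{rem:sharp}
Let $G:\C^2\lto\C^2$ be an injective holomorphic map whose image is not dense; see \cite{RR}. The map $G$ itself shows that entire curves cannot be replaced by entire surfaces in Theorem \ref{thm:sum}.

The graph of $G$ is a closed submanifold of $\C^4$, and its sum with the first two coordinate axes is $\C^2\times G(\C^2)$. So $V$ cannot be replaced by a closed analytic submanifold.

Finally, the inclusion of the unit disc in $\C$ shows that parabolicity cannot be dropped.
\end{remark}

\subsection{Systems of equations}

For $j=1,\dots,n$, let $f_j$ be a meromorphic function on $\C$, and let $l_j\geq0$ be such that $1,z,f_j,f_j',\dots,f_j^{(l_j)}$ are linearly independent over $\C$. For $l_j=0$, this says that $f_j$ is not affine. Let $\cG_j\subseteq\C^{l_j+2}$ be the image of
$$
\gamma_j(z)=\big(z,f_j(z),f_j'(z),\dots,f_j^{(l_j)}(z)\big),
$$
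defined away from the poles of $f_j$. Put $\cG=\prod_j\cG_j\subseteq\C^N$, where $N=\sum_j(l_j+2)$.

\begin{theorem}\label{thm:EC}
Let $V\subseteq\prod_j\C^{l_j+2}$ be an irreducible subvariety.
\begin{itemize}
\item[(a)] If $\operatorname{codim}V_S\leq|S|$ for every $S$, then $V\cap(\cG+b)\neq\varnothing$ for all $b$ in a dense open subset of $\C^N$.
\item[(b)] Otherwise, $V\cap(\cG+b)=\varnothing$ for almost every $b\in\C^N$.
\end{itemize}
\end{theorem}

\begin{proof}
The intersection is non-empty exactly when $b\in V-\cG$. Apply Theorem \ref{thm:sum} to the parabolic curves $-\gamma_j$, each placed in its own factor of $\C^N$. By linear independence, $H_j$ is the whole $j$-th factor. Therefore
$$
\dim\Big(V+\sum_{j\notin S}H_j\Big)=N-\operatorname{codim}V_S,
$$
and both assertions follow.
\end{proof}

Since $V$ need only be locally closed, the system may include algebraic inequations. The functions $f_j$ need not be distinct, but each factor of $\cG$ is translated independently.

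\begin{example}
Let $f_1,f_2,f_3$ be any non-affine meromorphic functions, for instance the gamma function, the Riemann zeta function and $\exp(\exp z)$. The system
$$
f_1(x)f_2(y)=x,\qquad f_1(x)+f_2(y)=f_3(xy)
$$
corresponds to the threefold
$$
V=\{z_1=w_1w_2,\ z_3=z_1z_2,\ w_3=w_1+w_2\}\subseteq(\C^2)^3.
$$
Its projection to the arguments $(z_1,z_2,z_3)$ is a quadric surface, which is neither the whole space, a curve, nor a linear space. Each projection of $V$ to a plane $(z_j,w_j)$ is dominant, so $V$ is broad. By Theorem \ref{thm:EC}, the system is solvable once each $f_j(\,\cdot\,)$ is replaced by $f_j(\,\cdot+a_j)+b_j$, for any $(a,b)$ in a dense open subset of $\C^6$.
\end{example}

\subsection{Superpositions of entire functions}

Let $f_1,\dots,f_n$ be entire functions of one variable. Let $P_j(x,y_1,\dots,y_{j-1})$ be polynomials, where $x\in\C^p$, and let $Q:\C^{p+n}\lto\C^q$ be a polynomial map. For $a,b\in\C^n$, define $G_{a,b}:\C^p\lto\C^q$ recursively by
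\begin{equation}\label{eq:recursion}
y_j=f_j\big(P_j(x,y_1,\dots,y_{j-1})+a_j\big)+b_j,\qquad G_{a,b}(x)=Q(x,y_1,\dots,y_n).
\end{equation}

\begin{theorem}\label{thm:superposition}
If $G_{a,b}$ has generic rank $q$ for one value of $(a,b)$, then its image contains a dense open subset of $\C^q$ for a residual set of $(a,b)\in\C^{2n}$.
\end{theorem}

\begin{proof}
Consider the polynomial map
$$
\iota:\C^{p+n}\lto(\C^2)^n\times\C^q,\qquad\iota(x,y)=\big((P_j(x,y),y_j)_{j},\,Q(x,y)\big).
$$
Let $\gamma_j$ be the entire curve $t\mapsto-(t,f_j(t))$ in the $j$-th plane, and put $F(x,y,t)=\iota(x,y)+\sum_j\gamma_j(t_j)$. The formulas
$$
a_j=t_j-P_j(x,y),\qquad b_j=y_j-f_j(t_j)
$$
define a biholomorphism $(x,y,t)\mapsto(x,a,b)$, whose inverse is given by \eqref{eq:recursion}. In these coordinates,
$$
F=\big((-a_j,b_j)_j,\,G_{a,b}(x)\big).
$$
By hypothesis, $F$ is thus a submersion on a dense open set.

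The image of $\iota$ contains a dense Zariski open subset $V$ of its closure, and $\iota^{-1}(V)$ is open and dense. It follows that $V+\sum_j\gamma_j(\C)$ has non-empty interior and lies in the image of $F$. By Theorem \ref{thm:sum}, the image of $F$ contains a dense open subset of $\C^{2n}\times\C^q$. By the Kuratowski--Ulam theorem, the sections of this set are dense and open in $\C^q$ over a residual subset of $\C^{2n}$. The section over $(-a_j,b_j)_j$ lies in the image of $G_{a,b}$.
\end{proof}

\end{document}
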